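\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\partial_x}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\bt}{\bar\theta}
\newcommand{\Ltwo}{\mathrm{L}^2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Weak $su(m|n)$ supersymmetry and factorization lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum mechanical models on the line with weak $su(m|n)$ supersymmetry and an arbitrary
irreducible $u(m)$ spin are classified for all $m$ and $n$. They are lattices of Darboux
transformations labelled by Young diagrams, and the higher-order supersymmetric systems
which extend to such lattices are determined. All possible BPS spectra are found, and the
superconformal indices are expressed through supersymmetric Schur functions. For $su(m|1)$
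these indices are equivalent to the Witten indices of the $m$-th order systems, whereas
already for $su(2|2)$ they carry more information.
\end{abstract}

\maketitle

Superconformal indices \cite{Rom,KMMR} extend the Witten index \cite{Wi} to theories whose
supercharges anticommute to a combination of the Hamiltonian and other conserved charges.
Excited states may then remain unpaired, and the index becomes a function of chemical
potentials. In four-dimensional gauge theories this function is an elliptic hypergeometric
integral \cite{DO}. The most elementary example is Smilga's weak supersymmetric quantum
mechanics (WSQM) with the centrally extended $su(2|1)$ symmetry \cite{S04,S21}. Spiridonov
\cite{Sp} built it from two consecutive Darboux transformations and listed its BPS spectra.
He showed that its index is equivalent to the Witten index of the second order case of
higher-order supersymmetric quantum mechanics (HSQM) \cite{AIS}, and asked which WSQM models
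correspond to the HSQM systems of order greater than two.

The closest result in this direction is due to Smilga \cite{S22}. He constructed the
$su(m|1)$ oscillator, its small deformations depending on an arbitrary function, and a family
of singular potentials. He also observed that the product of all supercharges defines an HSQM
system, but that not every HSQM system arises in this way. For undeformed extended
supersymmetry, models with an arbitrary function were found in \cite{Pa,AK}. Superfield models
with $su(2|1)$ symmetry, including those with spin variables, and with $su(2|2)$ symmetry were
developed in \cite{IS,FIS,ILS}. Other first order parents of the second order HSQM are
considered in \cite{CP}.

In the present paper we answer Spiridonov's question for the superalgebras $su(m|n)$ and an
arbitrary irreducible $u(m)$ spin. We find all such models (Theorem 1) and give a necessary and
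sufficient condition for an HSQM system to come from one of them (Theorem 2). We then list their
BPS spectra (Theorem 3) and compute the indices (Theorem 4). Without spin there are exactly
$3\cdot2^{m+n-2}$ types of spectra. The results of \cite{Sp} correspond to $m=2$, $n=1$, and the
oscillator of \cite{S22} represents one of the $3\cdot 2^{m-1}$ types for $n=1$.

We start from the factorization method. All coefficients of differential operators below are
smooth on the whole line. A \emph{step} of energy $\ve$ is a transition between Schr\"odinger
operators
\begin{equation}\label{step}
L=A^+A^-+\ve\ \longrightarrow\ \tilde L=A^-A^++\ve,\qquad A^\pm=\mp\p+v(x),
\end{equation}
with a real superpotential $v$. Its \emph{index} $\sigma$ equals $1$ if
$\exp(-\int^x v)\in\Ltwo(\R)$, equals $-1$ if $\exp(\int^x v)\in\Ltwo(\R)$, and vanishes
otherwise. Both operators are bounded below by $\ve$. They are therefore essentially
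self-adjoint on $C_0^\infty(\R)$ and have simple eigenvalues \cite{Ha}. They become unitarily
equivalent after removal of their eigenspaces with the eigenvalue $\ve$ \cite{De}. For
$d_\E(L)=\dim\ker(L-\E)$ this gives
\begin{equation}\label{jump}
d_\E(L)-d_\E(\tilde L)=\sigma\,\delta_{\E,\ve}.
\end{equation}
In particular, a step of index zero preserves the spectrum.

Let $\ve$ lie strictly below the spectrum of $L$. Then $L\phi=\ve\phi$ has independent positive
solutions $\phi_\pm$ which are square integrable near $\pm\infty$, and all positive solutions
have the form $\phi=c_+\phi_++c_-\phi_-$ with $c_\pm\geq0$ \cite{De,GZh}. The steps of energy
$\ve$ starting at $L$ are given by $v=-\phi'/\phi$. For $c_+c_-=0$ neither $\phi$ nor $1/\phi$
is normalizable. For $c_+c_->0$ the bounded function $\phi_-/\phi$ has a derivative proportional
to $\phi^{-2}$, so $1/\phi$ is normalizable. Thus:
\begin{itemize}
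\item[($*$)] below the spectrum of $L$, the steps of a given energy starting at $L$ consist of
two steps of index $0$ and a one-parameter family of index $-1$. For the steps ending at $L$
the same is true with $-1$ replaced by $1$.
\end{itemize}

A \emph{chain} $L_1\to\dots\to L_{N+1}$ of steps with energies $\ve_j$ and indices $\sigma_j$
defines an HSQM system of order $N$ \cite{AIS}. Its Hamiltonian is $\mathrm{diag}(L_1,L_{N+1})$,
and its supercharges are built from $A_N^-\cdots A_1^-$ and the conjugate operator. For a
discrete spectrum \eqref{jump} yields the Witten index
\begin{equation}\label{IW}
I_W=\sum_{j=1}^N\sigma_je^{-\beta\ve_j}.
\end{equation}
All supertraces here are summed energy level by energy level. More general index theorems for
HSQM can be found in \cite{AS}.

Take two consecutive steps with superpotentials $p,\tilde q$ and energies $\ve_1\neq\ve_2$. Their
\emph{interchange} is a pair of steps with superpotentials $q,\tilde p$ and energies
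$\ve_2,\ve_1$, starting at the same operator and such that $q+\tilde p=p+\tilde q=:s$. With
$\Delta=\ve_2-\ve_1$, the two pairs obey the chain equations
$$
s'+(2p-s)s=\Delta,\qquad s'+(2q-s)s=-\Delta,
$$
whence
\begin{equation}\label{sup}
(p-q)s=\Delta,\qquad s'=s^2-(p+q)s.
\end{equation}
This is the classical superposition formula \cite{WE,Ad}. Conversely, if $s$ has no zeros, then
$q=p-\Delta/s$ satisfies the second chain equation and $q^2-q'+\ve_2=p^2-p'+\ve_1$. So the
interchange exists precisely when $s$ has no zeros, and it is unique. Moreover,
\begin{equation}\label{square}
(\p+\tilde q)(\p+p)=(\p+\tilde p)(\p+q),\qquad
(-\p+\tilde p)(\p+\tilde q)=(\p+q)(-\p+p).
\end{equation}
Indeed, in both identities the coefficients of $\p$ agree, and the differences of the free terms
are $(p-q)s-\Delta$ and $s^2-(p+q)s-s'$, respectively.

\begin{lemma}\label{swap}
Two consecutive steps of different energies can be interchanged if and only if the step of lower
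energy has index zero. In the interchange each energy keeps its index.
\end{lemma}

Suppose that the interchange exists. Each of the four operators involved is an end of a step of
the higher energy, so the lower energy is not its eigenvalue. Both lower steps then have index
zero, and by \eqref{jump} the two higher steps have equal indices.

Suppose now that $s(x_0)=0$. The positive functions $\exp(\int^xp)$ and $\exp(-\int^x\tilde q)$
solve the Schr\"odinger equation of the middle operator with the energies $\ve_1$ and $\ve_2$.
Call $f$ the one of lower energy and $g$ the other. Their Wronskian $\Omega=f'g-fg'=\pm sfg$
vanishes at $x_0$, and $\Omega'=|\Delta|fg>0$. Since $(g/f)'=-\Omega/f^2$, the positive function
$g/f$ decreases in both directions from $x_0$. Hence $\int|\Omega|f^{-2}dx<\infty$, and
$1/f\in\Ltwo(\R)$ because $|\Omega|$ grows away from $x_0$. The lower step thus has a non-zero
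index, which proves the lemma.

We turn to weak supersymmetry. Let $\alpha,\beta,\gamma=1,\dots,m$ and $a,b,c=1,\dots,n$, and
abbreviate $I=(\alpha,a)$, $J=(\beta,b)$. Wave functions take values in a finite-dimensional
Hermitian space $\W$. Constant matrices $E_{\alpha\beta}=E_{\beta\alpha}^\dag$ and
$G_{ab}=G_{ba}^\dag$ define on it a representation of $u(m)\oplus u(n)$. The Hamiltonian
$H=-\p^2+U(x)$ has a Hermitian matrix potential, and the supercharges are arbitrary first order
operators $Q_I^-=\theta_I\p+M_I(x)$ with the formal adjoints $Q_I^+$. The weak $su(m|n)$ algebra
has the form
\begin{gather}\label{alg}
\{Q_I^-,Q_J^-\}=0,\qquad \{Q_I^-,Q_J^+\}=\delta_{IJ}H+\omega R_{IJ},\qquad
R_{IJ}=\delta_{ab}E_{\alpha\beta}-\delta_{\alpha\beta}G_{ab},\\ \nonumber
[E_{\alpha\beta},Q^-_{\gamma c}]=\delta_{\beta\gamma}Q^-_{\alpha c},\qquad
[G_{ab},Q^-_{\gamma c}]=\delta_{bc}Q^-_{\gamma a},
\end{gather}
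with $H$ commuting with all generators. We take $\omega>0$, since the sign of $\omega$ is reversed
by $Q^-\leftrightarrow Q^+$, $E_{\alpha\beta}\to-E_{\beta\alpha}$, $G_{ab}\to-G_{ba}$.

The terms with $\p^2$ and $\p$ in $[H,Q_I^-]=0$ show that the matrices $\theta_I$ are constant and
\begin{equation}\label{U}
[U,\theta_I]=2M_I'.
\end{equation}
By the leading terms of \eqref{alg}, $\theta_I$ and $\bt_I=\theta_I^\dag$ are canonical fermionic
creation and annihilation operators. Therefore $\W=\Lambda(\C^m\otimes\C^n)\otimes V$, where
$\Lambda$ is the exterior algebra and the \emph{spin space} $V$ is the common kernel of the $\bt_I$.

Our only assumption is that $V$ is irreducible under $u(m)$ and that $u(n)$ acts on it by scalars.
For $n=1$ this just means that $V$ is irreducible under the bosonic symmetries. After adding
constants to $E_{\alpha\alpha}$, $G_{aa}$ and $H$, we have $G_{ab}V=0$, and the highest weight of
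$V=V_\lambda$ is a partition $\lambda$ with $\ell<m$ non-zero rows. We call such a system a
\emph{model of spin} $\lambda$. In it $G_{ab}=\sum_\alpha\theta_{\alpha a}\bt_{\alpha b}$, and
$F=\sum_aG_{aa}$ is the fermion charge. The models of \cite{S04,Sp,S22} are spinless,
$\lambda=\varnothing$.

The character of $\W$ is expanded in Schur functions by the dual Cauchy identity \cite{Mac},
\begin{equation}\label{cauchy}
s_\lambda(y)\prod_{\alpha,a}(1+y_\alpha/z_a)=\sum_\nu s_\nu(y)\,s_{\nu^t/\lambda^t}(1/z),
\end{equation}
where $\nu^t$ is the transposed diagram. The non-zero terms are those with
$\lambda\subset\nu\subset\lambda+(n^m)$, and only such diagrams are considered as vertices below.
Thus $\W=\bigoplus_\nu\W_\nu$, where $\W_\nu$ is the $u(m)$-isotypic component with the highest
weight $\nu$. Let $P_\nu$ be the orthogonal projector onto it. We write $\nu\to\rho$ when $\rho$
is obtained from $\nu$ by adding one box.

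The $N=mn$ boxes available for adding form the skew shape
$$
\mathcal S=\{(i,j):\ 1\leq i\leq m,\ \lambda_i<j\leq\lambda_i+n\},
$$
partially ordered componentwise. To each of them we assign the energy
\begin{equation}\label{energy}
\ve(i,j)=\omega(i-j).
\end{equation}
A \emph{path} from $\lambda$ to $\lambda+(n^m)$ is a standard tableau of shape $\mathcal S$. Any
two paths are connected by interchanges of consecutive incomparable boxes, and any two incomparable
boxes are consecutive in some path. Of two incomparable boxes, the one lying to the north-east has
the strictly lower energy.

\begin{lemma}\label{fock}
{\rm(i)} The vectors $\theta_I\xi$, $\xi\in\W_\nu$, span $\bigoplus_{\rho:\,\nu\to\rho}\W_\rho$.

{\rm(ii)} If there is only one $\nu$ with $\nu\to\rho$, then $\W_\rho$ is irreducible under
$u(m)\oplus u(n)$.

{\rm(iii)} For any operator $L$ acting on functions of $x$, one has
\begin{multline}\label{key}
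\sum_{\rho:\,\nu\to\rho}\big(L-\ve(\rho/\nu)\big)P_\nu\bt_JP_\rho\theta_IP_\nu
+\sum_{\kappa:\,\kappa\to\nu}\big(L-\ve(\nu/\kappa)\big)P_\nu\theta_IP_\kappa\bt_JP_\nu\\
=(\delta_{IJ}L+\omega R_{IJ})P_\nu.
\end{multline}
\end{lemma}

In (i), the span lies in the indicated sum by the Pieri rule. For the reverse inclusion set
$k=|\rho/\lambda|$ and consider the product map $\pi$ from
$V_\lambda\otimes(\C^m)^{\otimes k}\otimes(\C^n)^{\otimes k}$ onto the states with $F=k$. It
changes only by a sign when both groups of $k$ factors are permuted simultaneously. By Schur--Weyl
duality, the component of type $\rho$ in $V_\lambda\otimes(\C^m)^{\otimes k}$ is
$V_\rho\otimes S^{\rho/\lambda}$. The module $S^{\rho/\lambda}$ of the symmetric group has Young's
orthogonal basis $e_T$ \cite{OV}. Here the path $T$ from $\lambda$ to $\rho$ records the highest
weights met as the factors $\C^m$ are attached one by one. If two consecutive boxes of $T$ are
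incomparable, the corresponding transposition sends $e_T$ to a multiple of $e_T$ plus a non-zero
multiple of the vector of the interchanged path. So every $e_T$ generates $S^{\rho/\lambda}$, and
$\pi(V_\rho\otimes e_T\otimes(\C^n)^{\otimes k})=\W_\rho$. For $T$ passing through $\nu$, the
left-hand side lies in the span of the spaces $\theta_I\W_\nu$.

In (ii), the shape $\rho/\lambda$ has a single maximal box, so its rotation by $180^\circ$ is an
ordinary diagram. Then $s_{\rho^t/\lambda^t}$ in \eqref{cauchy} is a single Schur function.

For (iii), use the Casimir operator
$D=\frac12\sum E_{\alpha\beta}E_{\beta\alpha}-\frac m2\sum E_{\alpha\alpha}$, which equals
$\sum_{(i,j)\in\nu}(j-i)$ on $\W_\nu$. The relations
$[E_{\alpha\beta},\theta_{\gamma c}]=\delta_{\beta\gamma}\theta_{\alpha c}$ and
$[E_{\alpha\gamma},\bt_{\beta b}]=-\delta_{\alpha\beta}\bt_{\gamma b}$ give
$$
[D,\theta_{\alpha a}]=\sum_\gamma\theta_{\gamma a}E_{\alpha\gamma},\qquad
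\{[D,\theta_I],\bt_J\}=R_{IJ}.
$$
Since $\omega P_\rho[D,\theta_I]P_\nu=-\ve(\rho/\nu)P_\rho\theta_IP_\nu$, formula \eqref{key} is the
diagonal block of the last identity multiplied by $\omega$, plus $L\{\theta_I,\bt_J\}P_\nu$.

Define a \emph{factorization lattice} as a collection of real smooth functions $u(x)$ and
$w_\nu(x)$, with $w_\lambda=0$, such that for every edge $\nu\to\rho$
\begin{equation}\label{lattice}
(w_\rho-w_\nu)^2-(w_\rho-w_\nu)'+\ve(\rho/\nu)=u+2w_\nu'.
\end{equation}
Put $L_\nu=-\p^2+u+2w_\nu'$ and $A_{\nu\rho}^\pm=\mp\p+w_\rho-w_\nu$. Then \eqref{lattice} says
that each edge is a step $L_\nu\to L_\rho$ of energy $\ve(\rho/\nu)$. Each square of the lattice
is an interchange, so it obeys \eqref{square}.

\begin{theorem}
The weak $su(m|n)$ models of spin $\lambda$ are in one-to-one correspondence with the
factorization lattices. The correspondence is
\begin{equation}\label{model}
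H=\sum_\nu L_\nu P_\nu,\qquad Q_I^-=\sum_{\nu\to\rho}A_{\nu\rho}^-P_\rho\theta_IP_\nu.
\end{equation}
\end{theorem}

Let us check first that \eqref{model} realizes the algebra. Covariance under $E$ and $G$ is
evident, and $[H,Q_I^-]=0$ follows from $L_\rho A^-_{\nu\rho}=A^-_{\nu\rho}L_\nu$. In the block
$P_\rho\{Q_I^-,Q_J^-\}P_\kappa$, the product $A^-_{\nu\rho}A^-_{\kappa\nu}$ does not depend on the
intermediate diagram $\nu$, by the first identity in \eqref{square}. It thus multiplies
$P_\rho\{\theta_I,\theta_J\}P_\kappa=0$. A block $P_{\tilde\nu}\{Q_I^-,Q_J^+\}P_\nu$ with
$\tilde\nu\neq\nu$ can receive contributions only from the intermediate diagrams
$\nu\cup\tilde\nu$ and $\nu\cap\tilde\nu$. By the second identity in \eqref{square} they carry the
same differential operator, which multiplies $P_{\tilde\nu}\{\theta_I,\bt_J\}P_\nu=0$. Finally, the
diagonal blocks are given by \eqref{key} with $L=L_\nu$.

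Conversely, take any model of spin $\lambda$. The terms linear in $\p$ in \eqref{alg} give
\begin{equation}\label{lin}
\{\theta_I,M_J\}+\{\theta_J,M_I\}=0,\qquad \{\theta_I,M_J^\dag\}=\{\bt_J,M_I\}.
\end{equation}
By the first relation, the formula
$$
W\theta_{I_1}\cdots\theta_{I_k}\xi=\sum_{j=1}^k\theta_{I_1}\cdots\theta_{I_{j-1}}M_{I_j}
\theta_{I_{j+1}}\cdots\theta_{I_k}\xi,\qquad \xi\in V,
$$
is antisymmetric in the indices and defines a matrix $W(x)$. It satisfies $WV=0$ and
$[W,\theta_I]=M_I$, and it commutes with $E$ and $G$. The second relation in \eqref{lin}, together
with the Jacobi identity, gives $\{\theta_I,[\bt_J,W-W^\dag]\}=0$. An operator which kills $V$ and
commutes or anticommutes with all $\theta_I$ vanishes. Hence $W-W^\dag$ commutes with all $\bt_J$,
then by conjugation with all $\theta_J$, and so $W=W^\dag$. By \eqref{U} the Hermitian matrix
$U-2W'$ commutes with all fermions, and it commutes with $E$. By Schur's lemma it is a scalar
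function $u(x)$.

It remains to show that $W$ is a scalar $w_\nu$ on each $\W_\nu$ and that \eqref{lattice} holds.
This is true for $F=0$. Assume it for all diagrams and edges with $F\leq k$. Take $\nu$ with $F=k$,
and for $\nu\to\rho$ denote by $W_\rho$ the restriction of $W$ to $\W_\rho$. Subtracting \eqref{key}
with $L=L_\nu$ from the block $P_\nu\{Q_I^-,Q_J^+\}P_\nu$, we obtain
\begin{gather*}
\sum_{\rho:\,\nu\to\rho}P_\nu\bt_JP_\rho\,X_{\nu\rho}\,P_\rho\theta_IP_\nu=0,\\
X_{\nu\rho}=(W_\rho-w_\nu)^2-(W_\rho-w_\nu)'+\ve(\rho/\nu)-u-2w_\nu'.
\end{gather*}
As $I$ and $J$ are arbitrary, Lemma \ref{fock}(i) implies $X_{\nu\rho}=0$.

If $\rho$ is reached from a single $\nu$, then $W_\rho$ is scalar by Lemma \ref{fock}(ii). If it is
reached from $\nu\neq\tilde\nu$, the equation $X_{\nu\rho}=X_{\tilde\nu\rho}$ shows that
$(w_\nu-w_{\tilde\nu})W_\rho$ is scalar. The difference $w_\nu-w_{\tilde\nu}$ cannot vanish on an
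interval, because the two edges going from $\nu\cap\tilde\nu$ to $\nu$ and $\tilde\nu$ satisfy
\eqref{lattice} with different energies. So $W_\rho$ is scalar on a dense set, and by continuity
everywhere. Now $X_{\nu\rho}=0$ is equation \eqref{lattice}, and Theorem 1 is proved.

Every path in a lattice is a chain of length $N$. By \eqref{square}, the product of all supercharges
acts on $\W_\lambda$ as $A_N^-\cdots A_1^-\prod_I\theta_I$, whichever path is used. Thus the two
extreme subhamiltonians $L_\lambda$ and $L_{\lambda+(n^m)}$ form an HSQM system. To decide which
systems appear, introduce the hook formed by the first column and the last row of $\mathcal S$,
$$
\Gamma=\{(i,1):\ \ell<i\leq m\}\cup\{(m,j):\ 1\leq j\leq n\}.
$$
Its corner $(m,1)$ is the only box of the maximal energy $\omega(m-1)$.

\begin{theorem}
Fix a path, and take a chain whose energies are the values \eqref{energy} along this path. The chain
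extends to a factorization lattice if and only if all its steps corresponding to boxes outside
$\Gamma$ have index zero. The extension is unique, and the index of an edge depends only on the
box $(i,j)$ added along it. We denote this index by $\sigma(i,j)$.
\end{theorem}

Since all paths are connected by interchanges, the last two claims follow from the uniqueness of an
interchange and from Lemma \ref{swap}. A box outside $\Gamma$ is incomparable with the corner and has
a lower energy, so its index must vanish by the same lemma.

For sufficiency, note that the north-eastern box of any incomparable pair lies outside $\Gamma$. By
Lemma \ref{swap}, every sequence of interchanges of incomparable boxes can therefore be performed
without singularities. We must check that the sum $v_1+\dots+v_k$ of the first $k$ superpotentials
depends only on the diagram $\nu$ reached after $k$ steps. This sum is the subleading coefficient of
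$A_k^-\cdots A_1^-$, so it is determined by the kernel $K_k\subset C^\infty(\R)$ of this operator.

The flag $K_1\subset\dots\subset K_N$ is invariant under $L_1$, which acts on $K_k/K_{k-1}$ as the
$k$-th energy. It induces a complete flag in each generalized eigenspace $K^\ve$ of $L_1$ in $K_N$.
By \eqref{square}, an interchange of the steps $k$ and $k+1$ changes only $K_k$. As the two energies
are different, $K_k\cap K^\ve$ equals $K_{k-1}\cap K^\ve$ or $K_{k+1}\cap K^\ve$, both before and after
the interchange. Hence the induced flags never change. The space $K_k$ is the direct sum of their
members, the dimension of the member in $K^\ve$ being the number of boxes of energy $\ve$ in
$\nu/\lambda$. So $K_k$ depends only on $\nu$, and the functions $w_\nu=v_1+\dots+v_k$ form the
required lattice.

For $n=1$ the energies are $\omega(i-1-\lambda_i)$, and two boxes are comparable when they stand in
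the same column. Theorems 1 and 2 then give the following criterion. \emph{Up to a common shift of
energies, a chain of length $m$ is a path in an $su(m|1)$ model with irreducible spin and a given
$\omega>0$ if and only if three conditions hold:}
\begin{enumerate}
\item \emph{its energies are distinct and differ by integer multiples of $\omega$;}
\item \emph{of two steps whose energies differ by exactly $\omega$, the lower one comes first;}
\item \emph{a step of energy $\ve$ has index zero unless all of $\ve,\ve+\omega,\dots,\ve_{\max}$
occur in the chain.}
\end{enumerate}
The spin is read off from the gaps between the energies. In particular, the spinless $su(m|1)$ models
are exactly the chains with equidistant increasing energies, with no further restriction.

Now we classify the spectra. From here on we assume, as in \cite{Sp}, that the spectrum is discrete.
If this holds for one $L_\nu$, it holds for all of them. For $\ell<i<m$, the step $(i,1)$ can be
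followed immediately by the step $(i+1,1)$ of higher energy. Its final operator then has no
eigenvalue $\ve(i,1)$, so $\sigma(i,1)\neq-1$. For $j>1$, the step $(m,j)$ can be immediately preceded
by the step $(m,j-1)$ of higher energy, so $\sigma(m,j)\neq1$. All indices are thus encoded in the
numbers $a_k,b_r\in\{0,1\}$ defined by
\begin{gather*}
a_k=1\ \Leftrightarrow\ \sigma(k+1,1)=1\quad(\ell\leq k<m),\\
b_r=1\ \Leftrightarrow\ \sigma(m,r)=-1\quad(1\leq r\leq n).
\end{gather*}
They obey the constraint $a_{m-1}b_1=0$. We call this collection the \emph{type} of the model.

\begin{theorem}
Each of the $3\cdot2^{m-\ell+n-2}$ types is realized. The eigenspaces of $H$ are sums of the following
multiplets, in which every $\W_\nu$ is multiplied by the eigenfunction of $L_\nu$.

{\rm a)} For each $k$ with $a_k=1$ there is one short multiplet of energy $\omega k$. It consists of the
spaces $\W_\nu$ with $\nu_{k+1}=0$.

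{\rm b)} For each $r$ with $b_r=1$ there is one short multiplet of energy $\omega(m-r)$. It consists of
the spaces $\W_\nu$ with $\nu_m\geq r$.

{\rm c)} Every other level lies strictly above $\omega(m-1)$ and consists of one long multiplet $\W$,
of dimension $2^{mn}\dim V_\lambda$, containing no BPS states.
\end{theorem}

To construct all the models, use the path which fills $\mathcal S$ column by column. Choose an
arbitrary superpotential for the corner step. For instance, $v=x$, $-x$, $x^2$ give discrete spectra and
the indices $1$, $-1$, $0$. Both ends of this step are bounded below by $\omega(m-1)$.

Going backwards along the first column, the step $(i,1)$ of energy $\omega(i-1)$ ends at an operator
bounded below by $\omega i$. By ($*$), the indices $0$ and $1$ are both available. Going forwards, suppose
that the operator at the start of column $j\geq2$ is bounded below by $\omega(m-j+1)$. The energies in this
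column do not exceed $\omega(m-j)$. By ($*$), each box outside $\Gamma$ admits exactly two steps of index
zero, and these preserve the spectrum. The box $(m,j)$, present for $j\leq n$, comes last in its column and
admits the indices $0$ and $-1$. The resulting operator is bounded below by $\omega(m-j)$, so the procedure
continues.

By Theorem 2 every type occurs, and every model is obtained in this way exactly once. A model is
therefore specified by one arbitrary function, by one positive parameter for each non-corner box of
non-zero index, and by a binary choice for each remaining non-corner box.

To find the multiplets, sum \eqref{jump} along a path:
$$
d_\E(L_\nu)=d_\E(L_\lambda)-\sum_{(i,j)\in\nu/\lambda}\sigma(i,j)\,\delta_{\E,\ve(i,j)}.
$$
For $\E>\omega(m-1)$ this does not depend on $\nu$, which gives long multiplets. For $\E\leq\omega(m-1)$
compare $\nu$ with the ends of the corner step in the above path. They have no eigenvalues below
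$\omega(m-1)$, and the presence of this eigenvalue is decided by $\sigma(m,1)$. We obtain
$$
d_\E(L_\nu)=\sum_{k:\ (k+1,1)\notin\nu}a_k\,\delta_{\E,\omega k}
+\sum_{r:\ (m,r)\in\nu}b_r\,\delta_{\E,\omega(m-r)},
$$
which is a) and b). BPS states are the zero modes of $\{Q_{11}^-,Q_{11}^+\}=H+\omega(E_{11}-G_{11})$. Since
$E_{11}\geq0$ on $V_\lambda$, we have $E_{11}-G_{11}\geq1-m$ on $\W$, and such states are absent in case c).
This completes the proof.

The energies in a) and b) are the shortening points familiar from the theory of unitary representations
of $gl(m|n)$ \cite{GZ}. Theorem 3 shows which short multiplets can coexist in a Schr\"odinger operator,
and that each appears at most once.

We define the superconformal index with the chemical potentials for all Cartan generators of the
subalgebra $u(m-1)\oplus u(n-1)$ commuting with $Q_{11}^\pm$,
$$
I_{SCI}=Tr\Big((-1)^Fe^{-\gamma\{Q_{11}^-,Q_{11}^+\}}e^{-\beta H}
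\prod_{\alpha=2}^my_\alpha^{E_{\alpha\alpha}}\prod_{a=2}^nz_a^{-G_{aa}}\Big).
$$
The answer involves the supersymmetric Schur functions
$$
S_\mu(y/z)=\sum_\kappa(-1)^{|\mu|-|\kappa|}s_\kappa(y)\,s_{\mu^t/\kappa^t}(z).
$$
We need two of their properties \cite{BR,Mac}. A pair of equal variables $y_1=z_1$ cancels from $S_\mu$.
For $p$ variables $y$ and $q$ variables $z$, the function $S_\mu$ is non-zero if and only if
$\mu_{p+1}\leq q$. Below $S_\mu$ stands for $S_\mu(y_2,\dots,y_m/z_2,\dots,z_n)$, and
$Y=y_2\cdots y_m$, $Z=z_2\cdots z_n$.

\begin{theorem}
The superconformal index of a model of spin $\lambda$ and the Witten index of its HSQM system are
\begin{align}\nonumber
I_{SCI}&=\sum_{k=\ell}^{m-1}a_k(-1)^{nk}e^{-\beta\omega k}Z^{-k}S_{\lambda+(n^k)}\\ \label{SCI}
&\qquad+(-1)^{mn}\sum_{r=1}^nb_r\,e^{-\beta\omega(m-r)}Y^rZ^{-m}S_{\lambda+((n-r)^m)},\\ \label{IW2}
I_W&=\sum_{k=\ell}^{m-1}a_ke^{-\beta\omega k}-\sum_{r=1}^nb_r\,e^{-\beta\omega(m-r)}.
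\end{align}
The index $I_{SCI}$ always determines the type, and it vanishes only when there are no BPS states. The
index $I_W$ determines the type, and so is equivalent to $I_{SCI}$, if and only if $n=1$ or $\ell=m-1$.
\end{theorem}

Formula \eqref{IW2} is a case of \eqref{IW}. In $I_{SCI}$ the non-BPS states cancel in pairs inside each
level, so we may put $\gamma=0$. Setting $y_1=z_1=1$, we see that $\W_\nu$ contributes
$(-1)^{|\nu|-|\lambda|}s_\nu(y)s_{\nu^t/\lambda^t}(1/z)$, and long multiplets contribute zero.

Let $\nu$ have at most $k$ rows, $k\geq\ell$, and put $\mu=\lambda+(n^k)$. The elementary symmetric
polynomials satisfy $e_j(1/z)=Z^{-1}e_{n-j}(z)$. The dual Jacobi--Trudi formula therefore gives
\begin{align*}
s_{\nu^t/\lambda^t}(1/z)&=\det\big(e_{\nu_i-\lambda_j-i+j}(1/z)\big)_{i,j=1}^k\\
&=Z^{-k}\det\big(e_{\lambda_j+n-\nu_i-j+i}(z)\big)_{i,j=1}^k=Z^{-k}s_{\mu^t/\nu^t}(z).
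\end{align*}
Summation over $\nu$ yields $(-1)^{nk}Z^{-k}S_\mu$ for the multiplet a). For the multiplet b), take $k=m$
and write $\nu=\kappa+(r^m)$. Then $s_\nu(y)=Y^rs_\kappa(y)$, and the last determinant equals
$s_{\mu^t/\kappa^t}(z)$ with $\mu=\lambda+((n-r)^m)$. Summation over $\kappa$ yields
$(-1)^{mn}Y^rZ^{-m}S_\mu$, and \eqref{SCI} follows.

All diagrams in \eqref{SCI} have $\mu_m\leq n-1$, so no coefficient of $a_k$ or $b_r$ vanishes. Two terms
have the same energy only if $k=m-r$. For $r=1$ the two multiplets are complementary in $\W$. Their
contributions are then opposite, and the index detects $a_{m-1}-b_1=\sigma(m,1)$. For $r\geq2$ the
coefficient of $b_r$ vanishes at $y_m=0$. The coefficient of $a_k$ does not, since $k\leq m-2$ and hence the
$(m-1)$-th row of $\lambda+(n^k)$ is empty. The two coefficients are thus linearly independent, and $I_{SCI}$
determines the type.

In \eqref{IW2}, a coincidence $k=m-r$ with $r\geq2$ is possible exactly when $n\geq2$ and $\ell\leq m-2$.
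Without it $I_W$ determines the type. With it, the type having only $a_{m-2}=b_2=1$ gives $I_W=0$, as does
the type without BPS states. Theorem 4 is proved.

Let us consider the simplest cases. For $n=1$, put $\sigma_i=\sigma(i,\lambda_i+1)$. Then
$$
I_{SCI}=\sum_{k=\ell}^{m-1}(-1)^k\sigma_{k+1}e^{-\beta\omega k}s_{\lambda+(1^k)}(y_2,\dots,y_m),\qquad
I_W=\sum_{k=\ell}^{m-1}\sigma_{k+1}e^{-\beta\omega k}.
$$
For $\lambda=\varnothing$ and $y_\alpha=1$ the Schur function becomes $\binom{m-1}{k}$. The type with all
$\sigma_i=1$ then gives $(1-e^{-\beta\omega})^{m-1}$, which is Smilga's index \cite{S22} up to the choice of
zero energy. For $m=2$, $\omega=2c$ and $H\to H-c$, we get $I_{SCI}=\sigma_1e^{\beta c}-\sigma_2e^{-\beta c}$
and $I_W=\sigma_1e^{\beta c}+\sigma_2e^{-\beta c}$. The pairs
$(\sigma_1,\sigma_2)=(1,0),(0,1),(1,1),(1,-1),(0,0)$ are the cases a)--e) of \cite{Sp}, and $(0,-1)$ is the
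mirror image of the first of them.

The spinless $su(2|2)$ model has six subhamiltonians with multiplicities $1,4,3,3,4,1$. Its fourth order
HSQM system has the energies $0,\omega,-\omega,0$, and the third step must have index zero. There are twelve
types, for which
\begin{align*}
I_{SCI}&=a_0+b_2\frac{y_2^2}{z_2^2}+(a_1-b_1)\,y_2\Big(\frac{y_2}{z_2}-1\Big)e^{-\beta\omega},\\
I_W&=a_0-b_2+(a_1-b_1)e^{-\beta\omega}.
\end{align*}
For $a_0=b_2=1$ and $a_1=b_1=0$ the model has two bosonic singlet vacua. Here $I_{SCI}=2$ at $y_2=z_2=1$,
while $I_W=0$. So the equivalence of indices found in \cite{Sp} persists for all $su(m|1)$ models with
irreducible spin, but fails for $su(2|2)$.

We close with a remark on the chains that violate the above criterion, such as those with incommensurate
energies. They still have a parent with first order supercharges, but its algebra is nonlinear. Given any
chain of length $m$, let $P_k$ project $\Lambda(\C^m)$ onto $F=k$, and set
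$$
H=\sum_{k=0}^mL_{k+1}P_k,\qquad Q_\alpha^-=\sum_{k=0}^{m-1}A_{k+1}^-\theta_\alpha P_k.
$$
These supercharges are conserved, $u(m)$-covariant and mutually anticommuting. On the sector $F=k$ one has
$Q_\alpha^-Q_\beta^+=\theta_\alpha\bt_\beta(H-\ve_k)$ and
$Q_\beta^+Q_\alpha^-=\bt_\beta\theta_\alpha(H-\ve_{k+1})$, so that
$$
\{Q_\alpha^-,Q_\beta^+\}=\delta_{\alpha\beta}(H-\ve_{F+1})+(\ve_{F+1}-\ve_F)\theta_\alpha\bt_\beta,
$$
where the auxiliary constants $\ve_0$ and $\ve_{m+1}$ drop out. For $\ve_k=\omega(k-1)$ this is \eqref{alg}.
From \eqref{jump} and $e_k(1,y_2,\dots,y_m)=e_k(y_2,\dots,y_m)+e_{k-1}(y_2,\dots,y_m)$ we find
$$
I_{SCI}=\sum_{k=1}^m(-1)^{k-1}\sigma_ke^{-\beta\ve_k}e_{k-1}(y_2,\dots,y_m).
$$
This index determines every $\sigma_k$, and therefore refines \eqref{IW} for an arbitrary chain.

We have not treated reducible spin spaces, spin spaces on which both $su(m)$ and $su(n)$ act non-trivially,
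or HSQM systems whose intermediate potentials are singular or complex. It would be interesting to learn
whether matrix Darboux transformations lead to a similar classification in these cases.

\end{document}
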